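# A short proof of blow-up for a viscoelastic wave equation with supercritical source

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Rammaha and Sakuntasathien proved two blow-up theorems for a wave equation with infinite memory, nonlinear damping and a supercritical source. We prove both together in about a page, without the Georgiev–Todorova Lyapunov functional. The space-time integral $I$ of $|u|^{p+1}$ satisfies $I\le C(I+tI')^\theta$ with $\theta<1$, and this cannot hold for all large times. In a separate supplement, a weighted version of the argument removes their hypothesis $p>\sqrt{k(0)}$ and raises their energy threshold to the depth of the potential well.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb R^3$ be a smooth bounded domain. Consider

$$
u_{tt}-k(0)\Delta u-\int_0^\infty k'(s)\Delta u(t-s)\,ds+|u_t|^{m-1}u_t=|u|^{p-1}u, \tag{1}
$$

with $u=0$ on $\partial\Omega$ and $u=u_0$ for $t\le0$. Write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\Omega)$. As in the blow-up theorems of [2], we assume throughout:

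* $1\le m<p$ and $p(m+1)/m<6$. In particular, $p<5$.
* $k\in C^2[0,\infty)$ and $k(\infty)=1$, and $\mu=-k'$ is positive and nonincreasing. Thus $\int_0^\infty\mu=k(0)-1$ and $\mu(\infty)=0$.
* The maps $u_0:(-\infty,0]\to H_0^1$ and $\partial_tu_0:(-\infty,0]\to L^2$ are weakly continuous at $0$, and
$$\int_0^\infty\mu(s)\big(\|\nabla u_0(-s)\|^2+\|\partial_tu_0(-s)\|^2\big)\,ds<\infty .$$

Put $w(t,s)=u(t)-u(t-s)$ and

$$
W(t)=\int_0^\infty\mu(s)\|\nabla w(t,s)\|^2ds,\qquad P(t)=\int_\Omega|u(t)|^{p+1}dx .
$$

The quadratic energy and the total energy are

$$
\mathscr E=\tfrac12\big(\|u_t\|^2+\|\nabla u\|^2+W\big),\qquad E=\mathscr E-\frac{P}{p+1}.
$$

Let $\gamma$ be the best constant in $\|v\|_{L^{p+1}}\le\gamma\|\nabla v\|$ on $H_0^1$, and set

$$
\kappa=\sqrt{k(0)},\qquad y_0=\tfrac12\gamma^{-\frac{2(p+1)}{p-1}},\qquad y_*=\Big(\frac{\kappa+1}2\Big)^{\frac2{p-1}}y_0,\qquad M=\frac{p-\kappa}{p+1}\,y_* .
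$$

These are the constants $y_0$ and $M$ of [2]. The following statement contains both main theorems of that paper.

**Theorem 1** (Guo–Rammaha–Sakuntasathien [2]). *Let $p>\max\{m,\sqrt{k(0)}\}$. Suppose that either*

* *$E(0)<0$, or*
* *$0\le E(0)<M$ and $\mathscr E(0)>y_0$.*

*Then the weak solution of (1) has a finite lifespan $T_{\max}$, and $\|\nabla u(t)\|\to\infty$ as $t\uparrow T_{\max}$.*

In [2] the last conclusion is stated with a $\limsup$.

### Previous proofs

The standard method for nonlinear damping is due to Georgiev and Todorova [1]. It was developed by Levine and Serrin [4], extended to positive energy by Vitillaro [11], and applied to equations with memory by Messaoudi [8]. One introduces

$$
Y=(E_*-E)^{1-\alpha}+\varepsilon\,(u,u_t)
$$

for a suitable level $E_*$. One then tunes $\alpha$, $\varepsilon$ and a parameter in Young's inequality to achieve three things: the derivative of the first term absorbs the damping, $Y(0)>0$, and $Y'$ dominates $Y^{1/(1-\alpha)}$. The proof in [2] carries this out twice, with $E_*=0$ and with $E_*=M$.

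This is the simplest proof of Theorem 1 that I know in the literature, and the method remains in use. Liao and Zhang [5] use the same functional in 2026 for logarithmic sources, under the analogue of the condition $p>\sqrt{k(0)}$. For $p$-Laplacian damping without memory, they use a more elaborate weighted functional [6]. Lin, Yan, You and Cavalcanti [7] extend the blow-up theory of (1) to sums of powers.

### What is new

**A simpler proof of Theorem 1 (Section 3).** The energy identity bounds the total frictional dissipation on $[0,t]$ by the single value $P(t)$. The damping therefore need not be absorbed at each instant. We integrate in time first and apply Hölder's inequality on $\Omega\times(0,t)$. This gives a closed first-order inequality for $I(t)=\int_0^tP$.

No Lyapunov functional is constructed, no small parameters are tuned, and no initial positivity has to be arranged. The energy is never differentiated, and both signs of $E(0)$ are handled together.

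The preliminary Steps 1 and 2 use classical ideas that also appear in [2]: the potential-well barrier [10, 11] and testing the equation with $u$. They are proved in full here. Step 3 is the new argument.

**A stronger theorem (Section 4).** Integrating against a weight gives the following result, which I have not found in the literature. It is not used in the proof of Theorem 1.

**Theorem 2.** *Let $p>m$, with no restriction on $k(0)$, and let $d=\frac{p-1}{p+1}y_0$. Suppose that $E(0)<0$, or that $E(0)<d$ and $\mathscr E(0)>y_0$. Then the conclusion of Theorem 1 holds.*

Here $d$ is the depth of the potential well for the equation without memory, and $d>M$.

## 2. Weak solutions

The only result we quote is the local well-posedness theorem of [3], which is also the starting point of [2].

A weak solution on $[0,T]$ equals $u_0$ for $t\le0$ and has the regularity

$$u\in C([0,T];H_0^1),\qquad u_t\in C([0,T];L^2)\cap L^{m+1}(\Omega\times(0,T)).$$

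For $0\le t\le T$ it satisfies

$$
\begin{aligned}
\big[(u_t,\phi)\big]_0^t=\int_0^t\Big\{&(u_t,\phi_t)-(\nabla u,\nabla\phi)-\int_0^\infty\mu(s)(\nabla w,\nabla\phi)\,ds\\
&+\int_\Omega\big(|u|^{p-1}u-|u_t|^{m-1}u_t\big)\phi\,dx\Big\}\,d\tau
\end{aligned}\tag{2}
$$

for all $\phi\in C([0,T];H_0^1)$ with $\phi_t\in C([0,T];L^2)$. The further requirement $\phi\in L^{m+1}$ in [2, 3] is automatic, since $m+1<6$.

**Local theory** ([3, Theorem 1.3 and Corollary 1.5]; see also [7, Section 2]). *Under our standing assumptions there is a unique weak solution on some interval $[0,T]$, where $T>0$ depends on the data only through an upper bound for $\mathscr E(0)$. It satisfies*

$$
\mathscr E(t)+D(t)+\tfrac12\Lambda(t)=E(0)+\frac{P(t)}{p+1}, \tag{3}
$$

*where*

$$
D(t)=\int_0^t\!\!\int_\Omega|u_t|^{m+1}\ge0,\qquad \Lambda(t)=-\int_0^t\!\!\int_0^\infty\mu'(s)\|\nabla w(\tau,s)\|^2\,ds\,d\tau\ge0 .
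$$

In (3), the work of the source has been integrated by the chain rule. This is legitimate because $u_t\in L^{m+1}$ and $|u|^p\in L^{(m+1)/m}$. The function $P$ is continuous, and hence so is $\mathscr E$, by (3).

## 3. Proof of Theorem 1

Constants may depend on the solution, but not on $t$.

**Step 1: $P$ controls the energy and the dissipation.** By (3) and Sobolev's inequality,

$$
E(0)\ge E(t)\ge F(\mathscr E(t)),\qquad\text{where }\ F(y)=y-\frac{2y}{p+1}\Big(\frac y{y_0}\Big)^{\frac{p-1}2}.
$$

The function $F$ is nonnegative on $[0,y_0]$ and decreasing on $[y_0,\infty)$, and $F(y_*)=M>0$. So in both cases of the theorem, $\mathscr E(0)>y_0$ and $E(0)<M$.

Since $F\ge M$ on $[y_0,y_*]$, the continuous function $\mathscr E$ never takes a value in that interval. Hence $\mathscr E(t)>y_*$ for all $t\in[0,T_{\max})$. It follows that

$$
E(0)\le\sigma\,\mathscr E(t),\qquad\text{where }\ \sigma=\frac{\max\{E(0),0\}}{y_*}<\frac{p-\kappa}{p+1}.
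$$

Insert this in (3). Since $(p+1)(1-\sigma)>\kappa+1$, there is $c\in(0,1)$ such that

$$
(\kappa+1)\big(\mathscr E+D+\tfrac12\Lambda\big)\le(1-c)P. \tag{4}
$$

In particular,

$$
2y_0\le2\mathscr E\le P,\qquad D\le P. \tag{5}
$$

**Step 2: test with $u$.** Put $V=(u,u_t)$ and $Q=\int_0^\infty\mu(s)(\nabla u,\nabla w)\,ds$. Taking $\phi=u$ in (2) gives

$$
V(t)-V(0)=\int_0^t\Big(\|u_t\|^2+P-\|\nabla u\|^2-Q-\int_\Omega|u_t|^{m-1}u_tu\Big)d\tau. \tag{6}
$$

We have $|(\nabla u,\nabla w)|\le\frac{\|\nabla u\|^2}{2(\kappa+1)}+\frac{\kappa+1}2\|\nabla w\|^2$ and $\int_0^\infty\mu=\kappa^2-1$. Together with (4), these give

$$
\|\nabla u\|^2+|Q|\le\frac{\kappa+1}2\big(\|\nabla u\|^2+W\big)\le(1-c)P .
$$

Therefore $I(t)=\int_0^tP\,d\tau$ satisfies

$$
cI(t)\le V(t)-V(0)+\int_0^t\!\!\int_\Omega|u_t|^m|u|. \tag{7}
$$

**Step 3: the lifespan is finite.** Suppose that $T_{\max}=\infty$. Set

$$
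\theta=\frac m{m+1}+\frac1{p+1}.
$$

Since $1\le m<p$, we have $0<1-\theta<\frac12\le\frac m{m+1}$. By (5),

$$
|V(t)|+|V(0)|\le CP(t)^{\frac12+\frac1{p+1}}+C\le CP(t)^\theta. \tag{8}
$$

For $t\ge1$, Hölder's inequality on $\Omega\times(0,t)$ and the bound $D\le P$ give

$$
\int_0^t\!\!\int_\Omega|u_t|^m|u|\le D(t)^{\frac m{m+1}}I(t)^{\frac1{p+1}}\big(t|\Omega|\big)^{1-\theta}\le C\big(tP(t)\big)^{\frac m{m+1}}I(t)^{\frac1{p+1}} .
$$

Both bounds are at most $C(I+tP)^\theta$. Since $P=I'$, inequality (7) becomes

$$
\boxed{\,I\le C\,(I+tI')^\theta\qquad(t\ge1).\,}
$$

Thus $tI'\ge(I/C)^{1/\theta}-I$. Now $1/\theta>1$, and $I(t)\ge2y_0t\to\infty$. So there are $c_1>0$ and $t_1\ge 1$ such that $tI'\ge c_1I^{1/\theta}$ for $t\ge t_1$. Integrating,

$$
c_1\log\frac t{t_1}\le\int_{I(t_1)}^\infty z^{-1/\theta}\,dz<\infty\qquad\text{for all }t\ge t_1 .
$$

This is impossible. Hence $T_{\max}<\infty$.

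**Step 4: the gradient blows up.** Since $\mu$ is nonincreasing, the history of $u$ up to any time $t<T_{\max}$ is again an admissible datum. If $\mathscr E$ stayed bounded along a sequence $t_j\uparrow T_{\max}$, restarting at $t_j$ for large $j$ would extend $u$ beyond $T_{\max}$. Thus $\mathscr E(t)\to\infty$. By (5),

$$2\mathscr E\le P\le(\gamma\|\nabla u\|)^{p+1},$$

so $\|\nabla u(t)\|\to\infty$. ∎

**Remark.** The corollary in [2] replaces $\mathscr E(0)>y_0$ by $P(0)>\|\nabla u(0)\|^2$. By Sobolev's inequality this condition forces $\|\nabla u(0)\|^2>2y_0$, so the corollary follows as well.

## 4. Supplement: removing the condition on the kernel

The value $\kappa=\sqrt{k(0)}$ entered only through the pointwise bound on $Q$ in Step 2. We now show that, on average in time, $Q$ is at most $W+\Lambda$ up to a small error, whatever the size of $k(0)$. We use a high power of a cutoff, as in the test-function method of Mitidieri and Pohozaev [9].

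Fix $n\ge2$ and $0<T<T_{\max}$. Let

$$
\varphi(t)=1\quad(t\le0),\qquad\varphi(t)=(1-t/T)^n\quad(0\le t\le T),
$$

and put

$$
\lambda=-\varphi'/\varphi,\qquad\psi=-(\varphi^2)'=2\lambda\varphi^2 .
$$

Thus $\lambda=0$ for $t<0$. On $[0,T)$ we have $\lambda=\frac n{T-t}$ and $\psi=\frac{2n}T(1-t/T)^{2n-1}$. Direct computation gives

$$
\psi\le\frac{2n}T,\qquad|\psi'|\le2\lambda\psi,\qquad\int_0^T\lambda^q\psi\,dt=\frac{2n}{2n-q}\Big(\frac nT\Big)^q\quad(0\le q<2n). \tag{9}
$$

**Lemma.**

$$
\int_0^T\psi\,(Q-W-\Lambda)\,dt\le\frac12\int_0^T\psi(t)\Big(\frac{k(0)}n+k(t)-1\Big)\|\nabla u(t)\|^2dt .
$$

*Proof.* On the region $R=\{(t,\tau):0<t<T,\ \tau<t\}$, abbreviate

$$
a=\varphi(t),\quad b=\varphi(\tau),\quad\xi=\nabla u(t),\quad\eta=\nabla u(\tau),\quad\mu=\mu(t-\tau),\quad\mu'=\mu'(t-\tau).
$$

Integration by parts gives $\int_0^T\psi\Lambda=\int_0^T\varphi^2\Lambda'$. Hence $\int_0^T\psi(W+\Lambda-Q)=\iint_RZ$, where

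$$
Z=-2aa'\mu\big(\|\eta\|^2-(\xi,\eta)\big)-a^2\mu'\|\xi-\eta\|^2 .
$$

Comparing the coefficients of $\|\xi\|^2$, $(\xi,\eta)$ and $\|\eta\|^2$ verifies the identity

$$
\begin{aligned}
Z={}&-\frac{\partial_t(a\mu)}b\,\|a\xi-b\eta\|^2+\partial_t\big[a(b-a)\mu\big]\,\|\eta\|^2\\
&+a^2\,\partial_\tau\Big[\Big(1-\frac ab\Big)\mu\Big]\|\xi\|^2-\frac{a^3}b\big(\lambda(t)-\lambda(\tau)\big)\mu\,\|\xi\|^2 .
\end{aligned}
$$

We first check integrability. Since $a\le b\le1$ and $\lambda(\tau)\le\lambda(t)$, each term is bounded in absolute value by $C_{n,T}(\mu+|\mu'|)(\|\xi\|^2+\|\eta\|^2)$. This is integrable on $R$, because $\|\nabla u\|$ is bounded on $[0,T]$ and

$$\int_0^T(\mu+|\mu'|)(t-\tau)\,dt\le(T+1)\,\mu(-\tau)\qquad(\tau<0).$$

So we may integrate the four terms separately.

* The first term is nonnegative, since $a\mu$ is nonincreasing in $t$.
* The second has integral zero in $t$. Indeed, $a=b$ at $t=\max\{\tau,0\}$, and $a=0$ at $t=T$.
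* The third has integral zero in $\tau$. Indeed, $a=b$ at $\tau=t$, and $\mu(\infty)=0$.
* The fourth equals $-\frac12\psi(t)\,h\,\mu\|\xi\|^2$, where $h=\frac ab\big(1-\frac{\lambda(\tau)}{\lambda(t)}\big)$.

For $0<\tau<t$, put $r=\frac{T-t}{T-\tau}\in(0,1)$. Then $h=r^n(1-r)\le1/n$. For $\tau<0$ we have $h\le1$. Therefore

$$\int_{-\infty}^th\,\mu\,d\tau\le\frac{k(0)}n+k(t)-1,$$

which proves the lemma. ∎

**Proof of Theorem 2.** Step 1 used only that $\kappa$ is a number in $[1,p)$. Apply it with $1$ in place of $\kappa$, so that $y_*=y_0$ and $M=d$. We obtain (5), hence (8), and also

$$\|\nabla u\|^2+W+\Lambda\le(1-c)P$$

for some $c>0$. By (6), $V$ is locally absolutely continuous, and almost everywhere

$$
cP\le V'+\int_\Omega|u_t|^m|u|+(Q-W-\Lambda). \tag{10}
$$

Suppose that $T_{\max}=\infty$. Fix $n\ge\max\{2k(0)/c,\ 1/(1-\theta)\}$. For $T\ge1$ put

$$X=\int_0^T\psi P\,dt .$$

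Since $\int_0^T\psi=1$, we have $X\ge2y_0$. We integrate (10) against $\psi$ and estimate the three terms on the right, with constants independent of $T$.

*First term.* Integration by parts, (8), (9) and Hölder's inequality give

$$
\int_0^T\psi V'\le\frac CT+C\int_0^T\lambda P^\theta\psi\le\frac CT\big(1+X^\theta\big).
$$

*Second term.* By (5), $\int_0^T\varphi^2D'=\int_0^T\psi D\le X$. Using $\psi=2\lambda\varphi^2$, Hölder's inequality and (9), we get

$$
\begin{aligned}
\int_0^T\!\!\int_\Omega\psi|u_t|^m|u|
&\le\Big(\int_0^T\varphi^2D'\Big)^{\frac m{m+1}}X^{\frac1{p+1}}\Big(|\Omega|\int_0^T(2\lambda)^{\frac m{(m+1)(1-\theta)}}\psi\Big)^{1-\theta}\\
&\le CT^{-\frac m{m+1}}X^\theta .
\end{aligned}
$$

*Third term.* Choose $t_0$ such that $k(t)-1\le c/2$ for $t\ge t_0$. The lemma and the bound $\|\nabla u\|^2\le P$ give

$$
\int_0^T\psi\,(Q-W-\Lambda)\le\frac c2X+\frac{n\,k(0)}T\int_0^{t_0}P\le\frac c2X+\frac CT .
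$$

Adding the three estimates, we find

$$
\frac c2X\le CT^{-1/2}\big(1+X^\theta\big).
$$

Since $X\ge2y_0$ and $\theta<1$, dividing by $X$ gives $c\le CT^{-1/2}$. This fails for large $T$. Hence $T_{\max}<\infty$, and Step 4 applies unchanged. ∎
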